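\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{exas}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\comb}[1]{\langle #1\rangle}
\newcommand{\prof}{\operatorname{prof}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}\ }

\title[A Short Proof of the Ambiguity Hierarchy]{A Short Proof of the Ambiguity Hierarchy\\ for Regular Infinite Tree Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ambiguity of an automaton is measured by the number of accepting runs it can have on one input. The degree of ambiguity of a regular language is the least ambiguity of an automaton for it. Rabinovich and Tiferet proved that over infinite trees every degree occurs: each positive integer, finite but unbounded, countable, and uncountable. Their proof uses parity games, Rabin's theorems, and the Gurevich--Shelah theorem that choice is not definable in monadic second-order logic.

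We prove the whole hierarchy directly from the definition of a tree automaton, with no logic, no games and no imported theorem. All four separations follow in a few lines from one fact: for every automaton there is a tree containing the letter $a$ such that each finitely ambiguous state that accepts this tree also accepts the tree labeled everywhere by $c$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Degrees of Ambiguity.}
Counting accepting runs gives a scale between determinism and unrestricted nondeterminism. An automaton is \emph{$k$-ambiguous} if no input has more than $k$ accepting runs, and \emph{boundedly ambiguous} if this holds for some $k\in\nat$. It is \emph{finitely} or \emph{countably ambiguous} if the set of accepting runs on each input is finite or countable. A language has one of these properties if some automaton for it does.

For regular languages of finite words, finite trees and $\omega$-words the scale collapses, since a $1$-ambiguous automaton always exists. Infinite trees behave differently. Carayol, L\"oding, Niwi\'nski and Walukiewicz \cite{CLNW10} showed that the language of trees containing a given letter is not $1$-ambiguous. Bilkowski and Skrzypczak \cite{BS13} showed the same for a union of two deterministic languages. Rabinovich and Tiferet then separated all the levels.

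\begin{thm}[Hierarchy \cite{RT21}]\label{th:main}
Among the regular languages of infinite binary trees there are:
\begin{enumerate}
\item for each $k>1$, a $k$-ambiguous language that is not $(k-1)$-ambiguous;
\item a finitely ambiguous language that is not boundedly ambiguous;
\item a countably ambiguous language that is not finitely ambiguous;
\item a language that is not countably ambiguous.
\end{enumerate}
\end{thm}

The proof in \cite{RT21}, which refines that of \cite{CLNW10}, turns a hypothetical automaton into a choice function definable in monadic second-order logic (MSO). This contradicts a theorem of Gurevich and Shelah \cite{GS83}, for which Carayol and L\"oding \cite{CL07} gave an automata-theoretic proof. The reduction uses positional determinacy of parity games \cite{EJ91}, the equivalence of automata with MSO, and Rabin's basis theorem \cite{Rab69}. The separations also use an intersection construction based on McNaughton's theorem \cite{McN66}.

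We give a proof of Theorem~\ref{th:main} that uses none of these results. Its only tools are the replacement of subtrees and the pigeonhole principle. The witnesses are all over the alphabet $\{a,c\}$.

\begin{exas}\label{ex}
Call a tree \emph{blank} if all its labels are $c$. The \emph{teeth} of a tree are the subtrees hanging to the right of its leftmost branch, listed starting from the root. The following languages witness the four items of Theorem~\ref{th:main}.
\begin{enumerate}
\item $B_k$: at least one of the first $k$ teeth is blank.
\item $B$: the leftmost branch contains an $a$, and some tooth that hangs off it strictly before the first $a$ is blank.
\item $L_{\exists a}$: some node is labeled $a$.
\item $D$: every tooth contains an $a$.
\end{enumerate}
The third is also the witness used in \cite{RT21}. Remarks~\ref{rem:k} and~\ref{rem:nomax} show that the proof applies equally to the natural examples given there for (1) and (4).
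\end{exas}

Several ingredients are borrowed. The tree of Section~\ref{sub:tree} is a variant of the one with which Carayol and L\"oding refute definable choice, and the pigeonhole argument of Claim~\ref{cl:period} follows theirs \cite{CL07,CLNW10}. The grafting arguments of Sections~\ref{sec:k}--\ref{sec:unc}, and the idea of marking a position on the leftmost branch in $B$, are adapted from Sections 5--7 of \cite{RT21}. Recording the set of states visited along a finite path is a standard device for automata on $\omega$-words.

The new step is to use finite ambiguity to \emph{fold} an accepting run on the Carayol--L\"oding tree into an accepting run on the blank tree. This replaces the games, the logic and the pumping argument behind the undefinability of choice. It also yields a statement about the individual states of an arbitrary automaton, which makes closure properties, reductions and the induction on $k$ in \cite{RT21} unnecessary.

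\head{Organization of the Paper}
Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:simple} records basic facts about grafting. Section~\ref{sec:main} proves the main technical proposition and item (3). Sections~\ref{sec:k}, \ref{sec:fin} and~\ref{sec:unc} prove items (1), (2) and (4). Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prel}

\subsection{Trees}
Fix a finite alphabet $\Sigma$ with two distinct letters $a$ and $c$. Outside Remark~\ref{rem:k}, one may take $\Sigma=\{a,c\}$. A \emph{tree} is a map $t:\{l,r\}^*\to\Sigma$, and its subtree at a node $u$ is $t_{\ge u}(v):=t(uv)$. The tree with constant label $\sigma$ is $t_\sigma$, so $t_c$ is the blank tree.

An \emph{antichain} is a set $U$ of nodes none of which is a prefix of another. We write $t[x_u/u]_{u\in U}$ for the result of replacing the subtree of $t$ at each $u\in U$ by the tree $x_u$. This operation is called \emph{grafting}. The same notation applies to trees labeled by states.

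For $i\ge0$, \emph{tooth $i$} of $t$ is $t_{\ge l^ir}$. The \emph{comb} $\comb{x_0,x_1,\dots}$ is the tree whose nodes $l^i$ are all labeled $c$ and whose teeth are $x_0,x_1,\dots$.

\subsection{Automata}
A \emph{parity tree automaton} $\cA$ has a finite set $Q$ of states, a set of initial states, a set $\delta\subseteq Q\times\Sigma\times Q\times Q$ of transitions, and a color in $\nat$ for each state. A \emph{run from $q$} on $t$ is a map $\phi:\{l,r\}^*\to Q$ such that
\begin{itemize}
\item $\phi(\epsilon)=q$, and $(\phi(v),t(v),\phi(vl),\phi(vr))\in\delta$ for every node $v$;
\item on every branch, the largest color of a state that occurs infinitely often is even.
\end{itemize}
Thus \emph{``run'' always means accepting run}. A state $q$ \emph{accepts} $t$ if there is a run from $q$ on $t$. The \emph{runs of $\cA$} are the runs from its initial states. The trees on which $\cA$ has a run form the language of $\cA$, and such languages are called \emph{regular}.

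A state $q$ is \emph{finitely ambiguous} if on each tree there are only finitely many runs from $q$. The initial states of a finitely ambiguous automaton have this property.

Two trees are \emph{equivalent}, written $x\equiv y$, if they are accepted by the same states of $\cA$. There are at most $2^{|Q|}$ equivalence classes.

Our example automata use two auxiliary states $\top$ and $b$, both of color $0$, with transitions $(\top,\sigma,\top,\top)$ for $\sigma\in\Sigma$ and $(b,c,b,b)$. The state $\top$ has exactly one run on every tree. The state $b$ has exactly one run on $t_c$ and none on any other tree.

\section{Simple Properties of Runs}\label{sec:simple}

If $\phi$ is a run on $t$, then $\phi_{\ge u}$ is a run from $\phi(u)$ on $t_{\ge u}$. Conversely, runs can be assembled from pieces.

\begin{lem}[Grafting]\label{lem:graft}
Let $\phi$ be a run from $q$ on $t$ and let $U$ be an antichain. For $u\in U$, let $\psi_u$ be a run from $\phi(u)$ on a tree $x_u$. Then $\phi[\psi_u/u]_{u\in U}$ is a run from $q$ on $t[x_u/u]_{u\in U}$. Different families $(\psi_u)_{u\in U}$ give different runs.
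\end{lem}
\begin{proof}
Each transition is inherited from $\phi$ or from some $\psi_u$. Each branch either avoids $U$ and keeps its states, or ends with a branch of some $\psi_u$. Finally, $\psi_u$ is the subtree of the new run at $u$.
\end{proof}

\begin{cor}\label{cor:simple}\leavevmode
\begin{enumerate}
\item In a run from a finitely ambiguous state, all states are finitely ambiguous.
\item If $x_i\equiv y_i$ for all $i$, then $\comb{x_0,x_1,\dots}\equiv\comb{y_0,y_1,\dots}$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) If $\phi(u)$ had infinitely many runs on one tree, grafting them on $u$ would give infinitely many runs from $\phi(\epsilon)$ on one tree. (2) Graft on the nodes $l^ir$.
\end{proof}

\section{Not-Finitely Ambiguous Languages}\label{sec:main}

We first state the proposition on which all the lower bounds rest, and deduce item (3) from it. The proof occupies the remainder of the section.

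\begin{prop}\label{prop:main}
For every automaton $\cA$ there is a tree $h\ne t_c$, with labels in $\{a,c\}$, such that every finitely ambiguous state of $\cA$ that accepts $h$ also accepts $t_c$.
\end{prop}

\begin{cor}\label{cor:exists}
$L_{\exists a}$ is countably ambiguous and not finitely ambiguous.
\end{cor}
\begin{proof}
Take an initial state $s$ of color $1$, with transitions
\[
(s,c,s,\top),\qquad (s,c,\top,s),\qquad (s,a,\top,\top).
\]
In a run, the nodes carrying $s$ form a finite path from the root to the first $a$ on some branch. Every such path gives exactly one run. So this automaton accepts $L_{\exists a}$ and is countably ambiguous.

A finitely ambiguous automaton for $L_{\exists a}$ would accept its own tree $h$ from Proposition~\ref{prop:main}. It would therefore accept $t_c\notin L_{\exists a}$.
\end{proof}

\head{On the Proof of Proposition~\ref{prop:main}}
On a comb with equivalent teeth, a finitely ambiguous state does nothing at a late tooth that it has not already done at an early one. We build $h$ so that every path to an $a$ must enter a late tooth of such a comb. Redirecting these paths to early teeth turns a run on $h$ into a run that never reads an $a$.

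Fix an automaton $\cA$ with set of states $Q$.

\subsection{Profiles}
The \emph{profile} of tooth $i$ in a run $\phi$ consists of the state at its root and the set of states seen on the way there:
\[
\prof_\phi(i):=\bigl(\phi(l^ir),\ \{\phi(\epsilon),\phi(l),\dots,\phi(l^i)\}\bigr).
\]
There are finitely many possible profiles.

\begin{claim}\label{cl:N}
There is $N\ge1$ with the following property. If $\phi$ is a run from a finitely ambiguous state on a comb whose teeth are all equivalent, then for every $i$ there is $j<N$ with $\prof_\phi(j)=\prof_\phi(i)$.
\end{claim}
\begin{proof}
Pick one tree $x$ in each equivalence class. On the finitely many combs $\comb{x,x,\dots}$, the finitely ambiguous states have finitely many runs in total. Choose $N$ so large that, in each of these runs, every profile that occurs at all occurs among the first $N$ teeth.

Now let $\phi$ be as in the claim, and let $x$ represent the class of its teeth. Every state $\phi(l^ir)$ accepts $x$. Grafting runs on $x$ at the nodes $l^ir$ turns $\phi$ into one of the runs just considered, and changes no profile.
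\end{proof}

\subsection{The Tree $h$}\label{sub:tree}
Let $M:=2^{|Q|}$. Define trees $h_0,\dots,h_M$ by
\[
h_M:=t_a,\qquad
h_m:=\comb{\,\underbrace{h_0,\dots,h_0}_{N},\,h_{m+1},h_{m+1},\dots}\quad(0\le m<M).
\]
These equations give each label either outright or as a label at a shorter node, so they have a unique solution. Put $h:=h_0$. Its subtree at $(l^Nr)^M$ is $t_a$, so $h\ne t_c$.

\begin{claim}\label{cl:period}
$h_0\equiv h_p$ for some $p$ with $1\le p\le M$.
\end{claim}
\begin{proof}
Two of the $M+1$ trees are equivalent. Take $m<n$ with $h_m\equiv h_n$ and $m$ as small as possible. If $m>0$, then $h_{m-1}\equiv h_{n-1}$ by Corollary~\ref{cor:simple}(2), contrary to the choice of $m$. So $m=0$.
\end{proof}

\subsection{Finishing the Proof of Proposition~\ref{prop:main}}
Let $\phi$ be a run on $h$ from a finitely ambiguous state $q$. We construct a run $\psi$ from $q$ on $t_c$.

Call a node $u$ \emph{safe} if $h_{\ge u}$ is one of $h_0,\dots,h_{p-1}$. The root is safe. The subtree at a safe node $u$ is a comb, so $h(ul^i)=c$ for all $i$.

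\begin{claim}\label{cl:safe}
For every safe node $u$ and every $i$ there is $j$ such that $ul^jr$ is safe and teeth $i$ and $j$ have the same profile in $\phi_{\ge u}$.
\end{claim}
\begin{proof}
Let $h_{\ge u}=h_m$ with $m<p$. Each of its teeth is $h_0$ or $h_{m+1}$. If $m+1<p$, take $j=i$. If $m+1=p$, all the teeth are equivalent by Claim~\ref{cl:period}, and $\phi(u)$ is finitely ambiguous by Corollary~\ref{cor:simple}(1). Claim~\ref{cl:N} then gives $j<N$ with the same profile as $i$, and tooth $j$ is $h_0$.
\end{proof}

Let $W:=(l^*r)^*$. Every node can be written in exactly one way as $wl^i$ with $w\in W$. Define a map $f$ from $W$ to the safe nodes by
\[
f(\epsilon):=\epsilon,\qquad f(wl^ir):=f(w)\,l^jr,
\]
where $j$ is given by Claim~\ref{cl:safe} for $u=f(w)$ and $i$. Now put
\[
\psi(wl^i):=\phi(f(w)\,l^i).
\]
Then $\psi(\epsilon)=q$. It remains to check the transitions and the branches.

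\head{Transitions}
Let $v=wl^i$ and $v'=f(w)\,l^i$. By definition, $\psi(v)=\phi(v')$ and $\psi(vl)=\phi(v'l)$. Equal profiles have equal first components, so with $j$ as above,
\[
\psi(vr)=\phi(f(w)\,l^jr)=\phi(f(w)\,l^ir)=\phi(v'r).
\]
Also $h(v')=c$, because $f(w)$ is safe. Hence $(\psi(v),c,\psi(vl),\psi(vr))$ is the transition that $\phi$ uses at $v'$.

\head{Branches}
A branch with finitely many right turns has the form $wl^\omega$ with $w\in W$. From $w$ on, $\psi$ has the same states along it as $\phi$ has along $f(w)\,l^\omega$ from $f(w)$ on.

Any other branch has the form $l^{i_0}r\,l^{i_1}r\cdots$. Let $w_n:=l^{i_0}r\cdots l^{i_{n-1}}r$, and write $f(w_{n+1})=f(w_n)\,l^{j_n}r$. The given branch and the branch $l^{j_0}r\,l^{j_1}r\cdots$ are partitioned into the finite blocks
\[
\{w_nl^m: 0\le m\le i_n\}\quad\text{and}\quad\{f(w_n)\,l^m: 0\le m\le j_n\}\qquad(n\in\nat),
\]
respectively. Equal profiles have equal second components, so for every $n$,
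\[
\{\psi(w_nl^m):m\le i_n\}=\{\phi(f(w_n)\,l^m):m\le i_n\}=\{\phi(f(w_n)\,l^m):m\le j_n\}.
\]
A state occurs infinitely often on a branch exactly when it occurs in infinitely many blocks.

In both cases, the states that occur infinitely often on the branch of $\psi$ are exactly those that occur infinitely often on some branch of $\phi$. So $\psi$ satisfies the parity condition, and $q$ accepts $t_c$. This proves Proposition~\ref{prop:main}.\qed

\section{$k$-Ambiguous Languages}\label{sec:k}

\begin{prop}\label{prop:k}
For $k>1$, the language $B_k$ is $k$-ambiguous and not $(k-1)$-ambiguous.
\end{prop}

The lower bound comes from the next lemma, which also serves in Section~\ref{sec:fin}. Given a tree $t$, write $t[x_1,\dots,x_k]$ for the result of replacing its first $k$ teeth by $x_1,\dots,x_k$.

\begin{lem}\label{lem:count}
Let $\cA$ be finitely ambiguous and let $t$ be a tree. Suppose that, for all $x_1,\dots,x_k$, the automaton accepts $t[x_1,\dots,x_k]$ if and only if some $x_i$ is blank. Then $\cA$ has at least $k$ runs on $t[t_c,\dots,t_c]$.
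\end{lem}
\begin{proof}
Take $h$ from Proposition~\ref{prop:main}, and let $u_i:=l^{i-1}r$ for $1\le i\le k$. For each $i$, choose a run $\phi_i$ of $\cA$ on $t[h,\dots,h,t_c,h,\dots,h]$, where $t_c$ is in position $i$.

For $j\ne i$, the state $\phi_i(u_j)$ accepts $h$ and is finitely ambiguous by Corollary~\ref{cor:simple}(1). Hence it accepts $t_c$. Grafting gives a run $\psi_i$ of $\cA$ on $t[t_c,\dots,t_c]$ such that $\psi_i(u_j)$ accepts $h$ for every $j\ne i$.

If $\psi_i=\psi_{i'}$ with $i\ne i'$, then the states of this run at all of $u_1,\dots,u_k$ accept $h$. By grafting, $\cA$ accepts $t[h,\dots,h]$, which is impossible since $h\ne t_c$. So $\psi_1,\dots,\psi_k$ are distinct.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:k}]
Take states $e_1,\dots,e_k$ of color $0$, with $e_1$ initial. For $\sigma\in\Sigma$, take the transitions
\[
(e_i,\sigma,\top,b)\quad(i\le k),\qquad (e_i,\sigma,e_{i+1},\top)\quad(i<k).
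\]
This automaton has one run for each blank tooth among the first $k$, and no other run. So it accepts $B_k$ and is $k$-ambiguous. By Lemma~\ref{lem:count} with $t=t_c$, every finitely ambiguous automaton for $B_k$ has at least $k$ runs on $t_c$.
\end{proof}

\begin{rem}\label{rem:k}
The witness in \cite{RT21} consists of the trees over $\{c,a_1,\dots,a_k\}$ that omit some letter $a_i$. The proof of Lemma~\ref{lem:count} gives the lower bound for it too. Take $t=t_c$, and in position $j$ use the tree that Proposition~\ref{prop:main} gives for $a:=a_j$. Together these $k$ trees contain every $a_j$, and making the $i$-th one blank removes $a_i$. These are the only facts about the language that the proof needs.
\end{rem}

\section{Finitely Ambiguous Languages}\label{sec:fin}

\begin{prop}\label{prop:fin}
$B$ is finitely ambiguous and not boundedly ambiguous.
\end{prop}
\begin{proof}
Take states $e$ and $g$ of color $1$, with $e$ initial, and the transitions
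\[
(e,c,e,\top),\qquad(e,c,g,b),\qquad(g,c,g,\top),\qquad(g,a,\top,\top).
\]
There is no run unless the leftmost branch contains an $a$. If the first one is at $l^m$, there is one run for each $i<m$ such that tooth $i$ is blank, and no other run. So this automaton accepts $B$ and is finitely ambiguous.

For $k\ge1$, let $t$ be the tree whose only $a$ is at $l^k$. Then $t[x_1,\dots,x_k]\in B$ if and only if some $x_i$ is blank. By Lemma~\ref{lem:count}, a finitely ambiguous automaton for $B$ has at least $k$ runs on $t$. Since $k$ is arbitrary, no automaton for $B$ is boundedly ambiguous.
\end{proof}

\section{Uncountably Ambiguous Languages}\label{sec:unc}

\begin{prop}\label{prop:unc}
$D$ is regular, and every automaton for $D$ has $2^{\aleph_0}$ runs on some tree.
\end{prop}
\begin{proof}
To accept $D$, take an initial state $d$ of color $0$ with transitions $(d,\sigma,d,s)$ for $\sigma\in\Sigma$, where $s$ is the state from the proof of Corollary~\ref{cor:exists}.

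Let $\cA$ be any automaton for $D$, and take $h$ from Proposition~\ref{prop:main}. Let $\phi$ be a run of $\cA$ on $\comb{h,h,\dots}\in D$. Each state $\phi(l^ir)$ accepts $h$. It does not accept $t_c$, since otherwise grafting would give a run of $\cA$ on a tree with a blank tooth. So it is not finitely ambiguous, and in particular it has two different runs on some tree $x_i$.

Choosing one of these two runs independently for each $i$ and grafting gives $2^{\aleph_0}$ runs of $\cA$ on $\comb{x_0,x_1,\dots}$.
\end{proof}

Corollary~\ref{cor:exists} and Propositions~\ref{prop:k}, \ref{prop:fin} and~\ref{prop:unc} together prove Theorem~\ref{th:main}.

\begin{rem}\label{rem:nomax}
One of the witnesses in \cite{RT21} consists of the trees in which every $a$-node has a proper descendant labeled $a$. The tree $h$ of Section~\ref{sub:tree} is of this kind, since its $a$-nodes lie in copies of $t_a$. Let $y$ have root label $a$, left subtree $h$ and right subtree $t_c$. Then $\comb{y,y,\dots}$ is in the language, and grafting $t_c$ on any node $l^irl$ takes it out. So the lower bound above applies, with the nodes $l^irl$ in place of $l^ir$.
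\end{rem}

\section{Conclusion and Open Questions}\label{sec:concl}

All four separations follow from Proposition~\ref{prop:main}, whose proof needs only grafting and the pigeonhole principle. The lower bounds use the parity condition only through the fact that acceptance of a branch depends on the set of states occurring infinitely often. They therefore hold, with the same proofs, for Muller, Rabin and Streett automata.

We have not revisited the results of \cite{RT21} beyond the hierarchy, such as the unambiguity of countable regular languages. Nor does our argument address the question, raised there, of whether the degree of ambiguity of a regular tree language is computable.

\end{document}
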